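\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm,geometry,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newcommand{\ba}{\bm a}
\newcommand{\bb}{\bm b}
\newcommand{\ta}{\widetilde{\bm a}}
\newcommand{\pp}{\mathfrak p_+}
\newcommand{\pn}{\mathfrak p_-}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\Gam}{\Gamma_M^{\mathrm{real}}}
\newcommand{\Ainv}{\mathcal A_N^{inv}}
\newcommand{\Apos}{\mathcal A_{N,+}^{inv}}
\newcommand{\Q}{\mathcal Q_N^{(M)}}

\title{GLOBAL FLOWS FOR THE KDV HIERARCHY\\ FROM A VANISHING LEMMA}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\textbf{Abstract}

Kong, Kotani and Zhang recently constructed global flows of the KdV hierarchy for initial data whose Schr\"odinger operators need not be semibounded. We give a short proof of their theorem. The Toeplitz operators of the construction have index zero by a commutator identity, and a Parseval formula on a contour shows that they are injective. Regularized determinants and rational approximation of the flow are not needed. We also shorten the verification that their potentials, which may be unbounded below, are admissible.

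\textbf{Keywords}: KdV hierarchy; Toeplitz operators; Pick matrices; vanishing lemma; Weyl--Titchmarsh functions.

\section{Introduction}

We take the Korteweg--de Vries equation in the form
\begin{equation}\label{kdv}
\partial_tq=\tfrac14\partial_x^3q-\tfrac32q\,\partial_xq,\qquad x,t\in\R .
\end{equation}
To define the hierarchy, let $R=1+\sum_{k\ge1}R_k[q]z^{-2k}$ be the formal solution of
\begin{equation}\label{GD}
2RR''-R'^2=4(q+z^2)R^2-4z^2,
\end{equation}
where a prime means $\partial_x$ (Gelfand--Dickey \cite{GD}). Each $R_k$ is a polynomial in $q,\dots,q^{(2k-2)}$, with $R_1=-q/2$ and $R_2=(3q^2-q'')/8$. The $k$th KdV equation is $\partial_tq=-2\partial_xR_k[q]$, and \eqref{kdv} is the case $k=2$.

Kotani \cite{K23,K24} constructed flows of this hierarchy when $L_q=-\partial_x^2+q$ is semibounded. He combined the method of Sato \cite{Sato} and Segal--Wilson \cite{SW} with Weyl--Titchmarsh (WT) functions. Zhang \cite{Zhang} showed that bounded potentials with enough bounded derivatives are admissible, and Wang \cite{Wang} has since treated bounded data for \eqref{kdv} by commuting flows. Kong, Kotani and Zhang \cite{KKZ} dispensed with semiboundedness. Our purpose is a simpler proof of their main theorem, \cite[Theorem 1.1]{KKZ}. We begin with their definitions.

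Fix an odd $M\ge1$ and an integer $N\ge3$. The domain $D_+=\{|\Im z|<\omega(\Re z)\}$, with $\omega$ positive and even, is a smoothly bounded cross-shaped neighbourhood of $\R\cup i\R$. Its horizontal arms have a finite positive limiting width. On its vertical arms $\Re z=O(|z|^{1-M})$, so that $\cosh z^M$ is bounded there. The exterior $D_-$ has one component in each open quadrant, and $C$ is the positively oriented boundary of $D_+$. Let $L^2(C)=H_+\oplus H_-$ be the decomposition into the Hardy spaces of $D_\pm$, with projections $\mathfrak p_\pm$. For $c>0$ and a point $z_0\in D_-$ put
\[
\rho_c=(K+\cosh z^M)^c,\qquad H_{j,c}=(z-z_0)^j\rho_cH_+ ,
\]
where $K>0$ is such that $\inf_{D_+}|\rho_c|>0$. A function is \emph{real} if $f(\bar z)=\overline{f(z)}$. The set $\Gam$ consists of the functions $g=re^h$, where $h$ is a real odd polynomial of degree at most $M$, and $r$ is a real rational function without zeros or poles in $\overline D_+$ whose degree at infinity satisfies $\deg r\le0$. The coefficient of $z^M$ in $h$ is $c_M(h)$.

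A symbol $\ba=(a_1,a_2)$ on $C$ acts on the even and odd parts of $u$ by $\ba u=a_1u_e+a_2u_o$. It belongs to $\mathcal A_N$ if for each $c>0$ there is a bounded analytic $\ta$ on $D_+$, called a compensator, such that $\lambda^N\rho_c(\ba-\ta)$ is bounded on $C$. With a compensator for a large enough exponent, set
\[
T(g\ba)u=g\ta u+\pp(g\bb u),\qquad \bb=\ba-\ta .
\]
We write $\ba\in\Ainv$ if $T(\ba)$ is invertible on $H_{N,c}$ for all $c>0$. For such $\ba$ and rational $r\in\Gam$ with $\deg r>-N$, the tau-function
\[
\tau_{\ba}(r)=\det\bigl(r^{-1}T(r\ba)T(\ba)^{-1}\bigr)
\]
is the determinant of a finite rank perturbation of the identity. The class $\Apos$ consists of the real $\ba\in\Ainv$ for which all these numbers are nonnegative. Finally, with $e_x(z)=e^{xz}$, put
\begin{gather*}
\Phi_{g\ba}=g\ba\,\bigl(g^{-1}T(g\ba)\bigr)^{-1}g^{-1}\in1+H_-,\qquad
\kappa_1(g\ba)=\lim_{z\to\infty}z\bigl(\Phi_{g\ba}(z)-1\bigr),\\
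q(x)=-2\partial_x\kappa_1(e_x\ba),\qquad (K(g)q)(x)=-2\partial_x\kappa_1(e_xg\ba),
\end{gather*}
the limit being taken in $D_-$ away from $C$. The set of all $q$ obtained from $\ba\in\Apos$ is $\Q$. That these definitions make sense is part of the theorem.

\begin{theorem}\label{main}
Let $\ba\in\Apos$ and $g=re^h\in\Gam$.

(i) The operator $g^{-1}T(g\ba)$ is invertible on $H_{j-\deg r,c}$ for $1\le j\le N$ and $c>|c_M(h)|$. The function $K(g)q$ is real and of class $C^{N-3}$. In particular $\Q\subset C^{N-3}(\R)$.

(ii) If $n\le M$ is odd and $n+3\le N$, then $(K(e^{tz^n})q)(x)$ is $C^1$ in $t$ and $C^{N-3}$ in $x$, and solves the $\frac{n+1}2$th KdV equation on $\R^2$. For $n=3$ and $N\ge6$ it solves \eqref{kdv}.

(iii) If $M\ge3$, then $K(g)q$ does not depend on the symbol representing $q$.
\end{theorem}

For $M=1$ the flow in (ii) is translation, so it too depends only on $q$.

The difficulty is the invertibility. Following \cite{K23,K24}, the proof in \cite{KKZ} estimates Hilbert--Schmidt norms, extends $\tau_{\ba}$ to all $g$ as a regularized determinant, and establishes its cocycle and continuity properties. It then approximates $e^h$ by rational functions and improves nonnegativity to strict positivity. We use the tau-function once, to show that a kernel attached to the initial symbol has a sign in each half-plane. This makes a quadratic form nonnegative. By Cauchy's theorem the form vanishes on $\ker T(g\ba)$, and we deduce that the kernel is trivial. The growth of $e^h$ does no harm, because the form contains only the product $e^{h(z)}e^{h(-z)}=1$.

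Several ingredients have well-known models. Combining index zero with a vanishing lemma is standard for Riemann--Hilbert problems; see Zhou \cite{Zhou}. Our kernel is a form of the Cauchy--Baker--Akhiezer kernel \cite{GO}. Formula \eqref{fay} is an identity of Fay's type \cite{Fay}, and related formulas appear in \cite{K23,KKZ}. Formula \eqref{bil} is a version of the bilinear identity of \cite{DKJM}. Grinevich and Novikov \cite{GN} relate the poles of finite-gap solutions to the indefiniteness of a similar form.

To obtain concrete initial data we also reprove the two membership criteria of \cite{KKZ}, which are not used for Theorem \ref{main}. For these we assume, as is implicit in \cite[Sections 6, 7]{KKZ}, that the vertical arms are not too thin:
\begin{equation}\label{wide}
|\Re z|\ge\delta|z|^{1-M}\quad\text{on }D_-\text{, for some }\delta>0 .
\end{equation}
Let $m_\pm$ be the WT functions of a real locally integrable $q$, with spectral measures $\sigma_\pm$. Put $m(z)=\mp m_\pm(-z^2)$ for $\pm\Re z>0$. Condition (M.1) of \cite{KKZ} is the Herglotz property of $m_\pm$, which always holds.

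\begin{theorem}\label{spec}
The potential $q$ belongs to $\Q$ if

(M.2) $m(z)=z+\sum_{k=1}^{N-2}m_kz^{-k}+O(z^{1-N})$ on $D_-$, and

(M.3) $\int_{-\infty}^0e^{c|\lambda|^{M/2}}\sigma_\pm(\mathrm d\lambda)<\infty$ for all $c>0$.
\end{theorem}

\begin{theorem}\label{pot}
Let $q\in C^k(\R)$ with $k\ge M+N+2$, and define $\gamma$ by $k(1-2\gamma)=M+N+2$. Then (M.2) and (M.3) hold, and so $q\in\Q$, if

(A) $-c(1+|x|)^\alpha\le q(x)\le C_0$ for some $c$, $C_0$ and $\alpha<2/(M-1)$, and

(B) $q^{(j)}=O\bigl((1+C_0-q)^{1+j\gamma}\bigr)$ on $\R$ for $1\le j\le k$.
\end{theorem}

Theorem 1.2 of \cite{KKZ} has a further assertion, on the spectral data of $K(g)q$. It plays no part in the existence of the flow and is not reproved here.

Sections 2--4 prove the invertibility, and Section 5 derives the differential equations. Section 6 completes the proofs of Theorems \ref{main} and \ref{spec}, and Section 7 proves Theorem \ref{pot}.

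\section{Hardy spaces and the index of Toeplitz operators}

As in \cite{KKZ}, the contour is understood to be regular enough for the usual Hardy space theory: its length in any disc is at most a constant times the radius \cite{David}. Thus $\mathfrak p_\pm v(z)=\pm\frac1{2\pi i}\int_C\frac{v(\lambda)}{\lambda-z}\dd\lambda$ for $z\in D_\pm$, and rational functions are dense in $H_\pm$. These spaces are stable under $z\mapsto-z$ and under multiplication by bounded analytic functions on $D_\pm$. For $w\in H_-$ and $\zeta\in D_-$,
\begin{equation}\label{point}
|w(\zeta)|\lesssim\|w\|\operatorname{dist}(\zeta,C)^{-1/2},\qquad \frac{w(z)-w(\zeta)}{z-\zeta}\in H_- .
\end{equation}
Write $\langle v\rangle=\frac1{2\pi i}\int_Cv\dd\lambda$. If $\lambda^dv\in L^2(C)$, expanding the Cauchy kernel gives
\begin{equation}\label{mom}
z^d\pn v-\pn(\lambda^dv)=\pp(\lambda^dv)-z^d\pp v=\sum_{k=0}^{d-1}\langle\lambda^kv\rangle z^{d-1-k}.
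\end{equation}

Symbols commute with multiplication by even functions, so we use an even weight and even cutoffs:
\[
\nu=(z^4+K')^{1/4},\qquad\chi_\varepsilon=e^{-\varepsilon z^{4M}}\quad(0<\varepsilon\le1).
\]
Here $K'$ is so large that $\Re\nu^4\ge1$ on $D_+$. Then $|\nu|\asymp1+|z|$ and $H_{j,c}=\nu^j\rho_cH_+$. Within a bounded distance of the axes, the $\chi_\varepsilon$ are uniformly bounded and decay faster than any $e^{-c|z|^M}$. Hence $u\in H_{j,c}$ implies $\chi_\varepsilon u\in H_+$. Letting $\varepsilon\to0$, we see that $H_+$ is dense in $H_{j,c}$ and that $H_{j,c}\cap L^2(C)=H_+$. Consequently $T(g\ba)u$ is the only element $p$ of any space $H_{j,c}$ such that
\begin{equation}\label{char}
g\ba u-p\in H_- .
\end{equation}

Given $g=re^h\in\Gam$, take $c>|c_M(h)|$, so that $e^{\pm h}=O(\rho_c)$ on $D_+$, and use a compensator for the exponent $2c$. For $1\le j\le N$ put
\[
X_j=H_{j-\deg r,c},\qquad B(g)=g^{-1}T(g\ba)=\ta+g^{-1}\pp g\bb,\qquad G=\nu^{j-\deg r}\rho_c\,g .
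\]
Then $g\bb X_j\subset\nu^{j-N}L^2(C)$, and
\begin{equation}\label{G}
G^{-1}=O(1/z),\qquad G\bb=O(1)\qquad\text{on }C .
\end{equation}

\begin{lemma}\label{index}
A symbol $\ba\in\mathcal A_N$ lies in $\Ainv$ if and only if $T(\ba)$ is invertible on $H_+$. In that case $B(g)$ is Fredholm of index zero on $X_j$, and its kernel does not depend on $j$. If $g$ varies continuously for locally uniform convergence on $C$, with $X_j$ fixed and \eqref{G} uniform, then $B(g)$ is norm continuous.
\end{lemma}

\begin{proof}
Conjugation by the even weight $\nu^{j-\deg r}\rho_c$ turns $B(g)$ into the operator
\begin{equation}\label{comm}
\ta+G^{-1}\pp G\bb=T(\ba)+[G^{-1},\pp]\,G\bb\qquad\text{on }H_+ .
\end{equation}
The commutator is compact on $L^2(C)$. Indeed, $G^{-1}$ is a uniform limit on $C$ of functions $\phi\in C_c^1(\mathbb C)$, and for these the kernel $(\phi(z)-\phi(\lambda))/(\lambda-z)$ is square integrable. So if either $B(g)|_{X_j}$ or $T(\ba)|_{H_+}$ is Fredholm, both are, with the same index.

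Take $g=1$ and $j=N$. Injectivity passes from $H_{N,c}$ to $H_+$, and density of the range passes from $H_+$ to $H_{N,c}$. This proves the first assertion, and the index is then zero for every $g$. As $X_1$ is dense in $X_j$, the cokernel on $X_j$ has dimension at most that on $X_1$. The same then holds for the kernels, so they coincide.

For the last assertion, the commutator in \eqref{comm} is a norm continuous family of compact operators, and $(G\bb)^*$ is strongly continuous. Hence their product in \eqref{comm} is norm continuous.
\end{proof}

\section{Tau-functions and Pick matrices}

Let $\ba\in\Ainv$ be real. The functions $\Phi=\ba T(\ba)^{-1}1\in1+H_-$ and $\Psi=\ba T(\ba)^{-1}z\in z+H_-$ are real. By Lemma \ref{index}, $T(\ba)^{-1}1\in H_{1,c}$ and $T(\ba)^{-1}z\in H_{2,c}$. So \eqref{point} and \eqref{mom} give
\begin{equation}\label{asy}
\Phi=1+\kappa_1(\ba)z^{-1}+O(z^{-2}),\qquad\Psi=z+O(z^{-1})
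\end{equation}
on any part of $D_-$ at positive distance from $C$. On $D_-$ define
\[
P(z,\zeta)=\frac{\Psi(z)\Phi(\zeta)-\Phi(z)\Psi(\zeta)}{z^2-\zeta^2},\qquad
\Delta(z)=\frac{\Psi(z)\Phi(-z)-\Phi(z)\Psi(-z)}{2z}.
\]
The function $\Delta$ is even. The kernel $P$ is symmetric, and analytic except for a simple pole at $z=-\zeta$ with residue $\Delta(\zeta)$.

\begin{lemma}\label{kernel}
For $\zeta\in D_-$ we have $\Delta(\zeta)\ne0$ and
\[
\ba T(\ba)^{-1}\frac1{z+\zeta}=\frac{P(z,\zeta)}{\Delta(\zeta)} .
\]
\end{lemma}

\begin{proof}
Every function $(\alpha\Phi+\beta\Psi)/(z^2-\zeta^2)$ with constant $\alpha,\beta$ lies in $\ba H_{N,c}$, because the denominator is even. If $\Delta(\zeta)=0$, some nontrivial numerator vanishes at both $\pm\zeta$. The quotient is then a nonzero element of $H_-$, which contradicts the injectivity of $T(\ba)$. Since $P(z,\zeta)-\Delta(\zeta)/(z+\zeta)\in H_-$, the formula follows from \eqref{char}.
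\end{proof}

\begin{lemma}\label{pick}
If $\ba\in\Apos$, then for finitely many points $\zeta_j\in D_-$,
\begin{equation}\label{pos}
\pm\bigl[P(\zeta_i,\bar\zeta_j)\bigr]\text{ is positive semidefinite when all }\pm\Re\zeta_j>0 .
\end{equation}
\end{lemma}

\begin{proof}
We treat the right half-plane. The left is the same with $-P$ in place of $P$, as the determinants below have even order. Let $Z=\{\zeta_j\}$ be closed under conjugation, and put $r=\prod_j(z+\zeta_j)/(z-\zeta_j)$. Let $\mathcal S$ be the span of the functions $(z+\zeta_j)^{-1}$. The Cauchy matrix $[(\zeta_i+\bar\zeta_j)^{-1}]$ is positive definite, so the values on $Z$ are coordinates on $\mathcal S$.

Write $\ba u=p+w$ with $p=T(\ba)u$, and let $s\in\mathcal S$ agree with $w$ on $Z$. Then $r(w-s)\in H_-$, so $r^{-1}T(r\ba)u=p+s$ by \eqref{char}. Thus $\tau_{\ba}(r)$ is the determinant of $p\mapsto p+s$ on $\mathcal S$. Lemma \ref{kernel} gives
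\begin{equation}\label{fay}
\tau_{\ba}(r)=\frac{\det[P(\zeta_i,\bar\zeta_j)]}{\det[(\zeta_i+\bar\zeta_j)^{-1}]\prod_j\Delta(\zeta_j)} .
\end{equation}
The denominator is positive, so the numerator is nonnegative.

Now suppose that $[P(\zeta_i,\bar\zeta_j)]$ is positive definite, where $Z$ may be empty. Adjoin a pair $\zeta,\bar\zeta$, with $\zeta$ in the first-quadrant component $U$ of $D_-$. With $\mathbf P=[P(\zeta_i,\zeta_j)]$, form the symmetric analytic kernel
\[
S(z,\zeta)=P(z,\zeta)-\sum_{i,j}P(z,\zeta_i)(\mathbf P^{-1})_{ij}P(\zeta_j,\zeta).
\]
The Schur complement of the old matrix in the new one is $\left(\begin{smallmatrix}\alpha&\beta\\\bar\beta&\alpha\end{smallmatrix}\right)$, where $\alpha=S(\zeta,\bar\zeta)$ and $\beta=S(\zeta,\zeta)$. By \eqref{fay}, $\alpha^2\ge|\beta|^2$ on $U$.

Let $\zeta\to\infty$ with $\arg\zeta=\pi/4$. The sum in $S$ contributes $O(\zeta^{-2})$, so \eqref{asy} and Cauchy's estimate give $\alpha\sim1/(2\Re\zeta)$ and $\beta\sim1/(2\zeta)$. Thus $\alpha>|\beta|>0$ far out on this ray. Since $\beta$ is analytic, $\{\beta\ne0\}$ is connected and dense in $U$. The function $\alpha$ does not vanish on this set, so it is positive there. Since $\alpha^2-|\beta|^2$ is real analytic and not identically zero, $\alpha>|\beta|$ on a dense set.

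By induction, the matrix is positive definite for a dense set of choices of the conjugate pairs. Taking limits and submatrices proves \eqref{pos}.
\end{proof}

\section{The nonnegativity condition and the vanishing lemma}

In this section we assume only that $\ba\in\Ainv$ is real and satisfies \eqref{pos}. Fix $g=re^h\in\Gam$. For $j=1,2$ let $C_j$ be the boundary of
\[
\{z:\ |\Re z|>j\delta',\ |\Im z|>\omega(\Re z)+j\delta'\},
\]
oriented like $C$, and call the points of this set \emph{beyond} $C_j$. (If $M=1$ and $D_+$ contains a vertical strip, measure $|\Re z|$ from the edge of the widest such strip.) The contours $C,C_1,C_2$ are at positive distances from one another. Take $\delta'>0$ so small that all zeros and poles of $r$ lie beyond $C_2$. Write $C_j^\pm=C_j\cap\{\pm\Re z>0\}$. By \eqref{asy} and Lemma \ref{kernel}, $1/\Delta$ is bounded on and beyond $C_1$.

Let $\Omega$ be the closed, simply connected region bounded by $C_2$ that contains $D_+$. Let $\mathcal E$ be the set of bounded even functions analytic near $\Omega$. Consider a function $F$ that is analytic in $D_-$ and bounded beyond $C_1$. We say that $F$ satisfies the \emph{bilinear identity} if, for all $e\in\mathcal E$ and $0<\varepsilon\le1$, the function $f=e\chi_\varepsilon F/g$ satisfies
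\begin{equation}\label{bil}
\int_{C_1}P(z,\zeta)\dd\mu(\zeta)=0\quad\text{for $z$ beyond $C_1$},\qquad
\mathrm d\mu(\zeta)=\frac{f(-\zeta)}{\Delta(\zeta)}\frac{\mathrm d\zeta}{2\pi i}.
\end{equation}
On and between $C_1$ and $C_2$, the function $f$ decays faster than any power, while $P$ grows at most polynomially away from its pole. This justifies the contour shifts and uses of Fubini's theorem in that region.

\begin{lemma}\label{bilinear}
If $u\in X_1$ and $T(g\ba)u$ is constant, then $F=g\ba u$ satisfies the bilinear identity.
\end{lemma}

\begin{proof}
We have $f=\ba(e\chi_\varepsilon u)$ with $e\chi_\varepsilon u\in H_+$. Hence the bounded operator $A=\pn\ba T(\ba)^{-1}\colon H_+\to H_-$ sends $\pp f$ to $\pn f$. The Cauchy integrals of $f$ can be moved from $C$ to $C_1$, as one sees by approximating the $H_-$ part of $F$ by rational functions. After the substitution $\zeta\mapsto-\zeta$ they become
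\[
\mathfrak p_\pm f(z)=\pm\int_{C_1}\frac{\Delta(\zeta)}{z+\zeta}\dd\mu(\zeta),
\]
for $z\in D_+$ and for $z$ beyond $C_1$ respectively. Apply $A$ to the first formula, read as an $H_+$-valued integral. Lemma \ref{kernel} gives
\[
\pn f(z)=\int_{C_1}\Bigl(P(z,\zeta)-\frac{\Delta(\zeta)}{z+\zeta}\Bigr)\dd\mu(\zeta).
\]
Comparison with the second formula proves \eqref{bil}.
\end{proof}

\begin{lemma}[Vanishing lemma]\label{vanish}
Let $F$ be real, satisfy the bilinear identity, and be $O(1/z)$ beyond $C_1$. Then $F$ vanishes on a component of $D_-$.
\end{lemma}

\begin{proof}
For $z$ between $C_1$ and $C_2$, move the contour in \eqref{bil} to $C_2$. The residue at $\zeta=-z$ gives $\int_{C_2}P(z,\zeta)\dd\mu(\zeta)=f(z)$, and by continuity this holds for $z\in C_1$. For signs $\sigma,\sigma'$ put
\[
I_{\sigma\sigma'}=\int_{z\in C_1^\sigma}\int_{\zeta\in C_2^{\sigma'}}P(z,\zeta)\dd\mu(\zeta)\dd\mu(z).
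\]
We have just shown that $I_{++}+I_{+-}=\int_{C_1^+}f\dd\mu$. On the other hand, \eqref{bil} and the symmetry of $P$ give $I_{+-}+I_{--}=0$. Subtracting, we obtain the Parseval formula
\begin{equation}\label{parseval}
\frac1{2\pi i}\int_{C_1^+}\frac{f(z)f(-z)}{\Delta(z)}\dd z=I_{++}-I_{--}.
\end{equation}
In $I_{\pm\pm}$ we may move $C_2^\pm$ back to $C_1^\pm$, since no pole intervenes. Let $e$ be real. Then $f$ is real, and conjugation reverses the orientation of $C_1^\pm$, so
\[
I_{\pm\pm}=\int_{C_1^\pm}\int_{C_1^\pm}P(z,\bar\zeta)\,\overline{\mathrm d\mu(\zeta)}\dd\mu(z).
\]
By \eqref{pos}, the right side of \eqref{parseval} is nonnegative.

The square root of $g(z)g(-z)=r(z)r(-z)$ that is positive at $0$ is a real element of $\mathcal E$. Multiply $e$ by it. Then $f(z)f(-z)=e^2\chi_\varepsilon^2F(z)F(-z)$, and dominated convergence as $\varepsilon\to0$ shows that
\[
\Lambda(e^2)\ge0\ \text{ for real }e\in\mathcal E,\qquad\text{where}\quad
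\Lambda(e)=\frac1{2\pi i}\int_{C_1^+}e(z)\frac{F(z)F(-z)}{\Delta(z)}\dd z .
\]
But $\Lambda(1)=0$, because its integrand is analytic and $O(z^{-2})$ beyond $C_1$. Since $\Lambda((1+se)^2)\ge0$ for all $s\in\R$, it follows that $\Lambda(e)=0$ for real $e$. By linearity this holds for all $e\in\mathcal E$. Taking $e=(z^2-\zeta^2)^{-1}$ with $\zeta$ beyond $C_2$, we get $F(\zeta)F(-\zeta)=0$ from the residue theorem. So $F$ vanishes on an open set.
\end{proof}

\begin{proposition}\label{invert}
The operator $B(g)$ is invertible on $X_j$ for $1\le j\le N$.
\end{proposition}

\begin{proof}
By Lemma \ref{index} it suffices to show that the common kernel $\mathcal K\subset X_1$ is zero. This space is finite dimensional and spanned by real functions. For real $u\in\mathcal K$, the function $F=g\ba u=\pn(g\bb u)$ is $O(1/z)$ beyond $C_1$ by \eqref{mom}. By the two lemmas it vanishes on a component of $D_-$.

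Since $N\ge3$, \eqref{mom} also writes $z^2F$ as a linear polynomial plus an element of $H_-$. Letting $z\to\infty$ along the bisector of that component, we find from \eqref{point} that the polynomial is zero. Thus $g\ba(z^2u)=z^2F\in H_-$ with $z^2u\in X_3$, which means $z^2u\in\mathcal K$. So multiplication by $z^2$ preserves $\mathcal K$. It has no eigenvector, and therefore $\mathcal K=0$.
\end{proof}

\section{The Schr\"odinger equation and the KdV hierarchy}

Let $\ba\in\Apos$, $g_0\in\Gam$ and $g=g_0e^{xz+tz^n}$, with $n\le M$ odd. Restrict $(x,t)$ to an arbitrary bounded set, and fix one sufficiently large $c$. For $0\le j\le N-1$ put
\[
u_j=B(g)^{-1}(z^j/g)\in X_{j+1},\qquad v_j=g\bb u_j\in\nu^{j+1-N}L^2(C),
\]
and for $j+k\le N-2$ put $s_{jk}=\langle\lambda^kv_j\rangle$. All of these are continuous in $(x,t)$ by Lemma \ref{index}. We have $g\ba u_j=z^j+\pn v_j$. In particular $F:=\Phi_{g\ba}=1+\pn v_0$, and $\kappa:=\kappa_1(g\ba)=s_{00}$ is real.

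\begin{lemma}\label{deriv}
Let $(\partial,d)$ be $(\partial_x,1)$ or $(\partial_t,n)$. Then
\begin{align}
\partial u_j&=-u_{j+d}-\sum_{k=0}^{d-1}s_{jk}u_{d-1-k}\quad\text{in }X_{j+d+1}&&(j+d\le N-1),\label{du}\\
z^2u_j&=u_{j+2}+s_{j0}u_1+s_{j1}u_0&&(j\le N-3),\label{zu}\\
s_{jk}'&=s_{j,k+1}-s_{j+1,k}-s_{j0}s_{0k}&&(j+k\le N-3).\label{ds}
\end{align}
In particular $q=-2\kappa'$ has $N-3$ derivatives in $x$, all continuous in $(x,t)$.
\end{lemma}

\begin{proof}
Fix $u\in X_{j+1}$ and put $v=g\bb u$. By dominated convergence, $v$ has derivative $\lambda^dv$ in $L^2(C)$. Likewise $z^j/g$ and $B(g)u$ are differentiable in $X_{j+d+1}$, with derivatives $-z^{j+d}/g$ and
\[
g^{-1}\bigl(\pp(\lambda^dv)-z^d\pp v\bigr)=\sum_{k=0}^{d-1}\langle\lambda^kv\rangle\,z^{d-1-k}/g .
\]
Since $B(g)^{-1}$ is norm continuous, difference quotients in $B(g)u_j=z^j/g$ give \eqref{du}. Formula \eqref{zu} follows from \eqref{char} and \eqref{mom} with $d=2$. By \eqref{du}, $v_j'=\lambda v_j-v_{j+1}-s_{j0}v_0$ in $\nu^{j+2-N}L^2(C)$, and taking moments gives \eqref{ds}. Finally, \eqref{ds} can be applied to $s_{00}$ repeatedly, $N-2$ times.
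\end{proof}

By \eqref{du}, $u_0'=-u_1-\kappa u_0$ and $u_1'=-u_2-s_{10}u_0$. With \eqref{zu} and \eqref{ds} this yields
\[
u_0''-z^2u_0=(s_{10}-s_{01}+\kappa^2-\kappa')u_0=qu_0 .
\]
Apply $g\ba$ to such an identity. The result holds on $C$, and hence in $D_-$, because every term lies in $H_-$ after division by a power of $z$. Thus
\begin{equation}\label{schr}
y=e^{-xz}F\quad\text{solves}\quad y''=(q+z^2)y\qquad(z\in D_-).
\end{equation}
When $g=e_x$, the initial values are
\begin{equation}\label{init}
y(0)=\Phi,\qquad y'(0)=-\Psi-\kappa_1(\ba)\Phi .
\end{equation}

\begin{lemma}\label{hier}
If $n+3\le N$, then $\partial_t\kappa=R_{(n+1)/2}[q]$.
\end{lemma}

\begin{proof}
Write $F_*(z)=F(-z)$ and $y_*(z)=y(-z)$, and let $z\to\infty$ along the line $\Re z=\Im z$. We have $\partial_x^lv_0\in\nu^{l+1-N}L^2(C)$ for $l\le2$. So by \eqref{mom}, $\partial_x^lF$ has an expansion in $1/z$ with remainder $o(z^{l+1-N})$, obtained by differentiating that of $F$ term by term. In the same way $\partial_tF=(\partial_t\kappa)z^{-1}+o(z^{-1})$. The normalized Wronskian
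\[
D=\frac{yy_*'-y'y_*}{2z}=FF_*+\frac{FF_*'-F'F_*}{2z}=1+o(1)
\]
does not depend on $x$. By \eqref{schr}, the even function $R=yy_*/D=FF_*/D$ satisfies \eqref{GD}. It has an expansion with remainder $o(z^{1-N})$, and $R',R''$ have the differentiated expansions with remainder $o(z^{3-N})$. Comparing coefficients in \eqref{GD} shows that the coefficient of $z^{-n-1}$ in $R$ is $R_{(n+1)/2}[q]$.

By \eqref{du} and \eqref{zu}, $\partial_tu_0=\alpha u_0'+\beta u_0$, where $\alpha,\beta$ are even polynomials in $z$. Hence
\[
\partial_ty-z^ny=\alpha y'+\beta y,\qquad\partial_ty_*+z^ny_*=\alpha y_*'+\beta y_* .
\]
Eliminating $\beta$ gives
\[
z^{n-1}R=\alpha+\frac{F_*\partial_tF-F\partial_tF_*}{2zD}=\alpha+(\partial_t\kappa)z^{-2}+o(z^{-2}).
\]
The coefficient of $z^{-2}$ gives the assertion.
\end{proof}

\section{Proofs of the theorems on the flow}

\subsection{Existence and independence of the symbol}

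\begin{proof}[Proof of Theorem \ref{main}]
Part (i) follows from Lemma \ref{pick}, Proposition \ref{invert} and Lemma \ref{deriv}. For (ii), integrate the identity of Lemma \ref{hier} in $t$. Its right side contains at most $n-1$ derivatives of $q$, and $n\le N-3$, so we may differentiate in $x$ under the integral. Thus $q$ is $C^1$ in $t$ and $\partial_tq=-2\partial_xR_{(n+1)/2}[q]$.

For (iii), let $\ba$ and $\ba^\circ$ represent the same $q$, and mark the objects attached to $\ba^\circ$ with a circle. First take $g=e_x$. By \eqref{schr}, $V=y'y^\circ-y(y^\circ)'$ does not depend on $x$. We claim that $V=0$.

On $C$ we have $V=(\ba u_0')(\ba^\circ u_0^\circ)-(\ba u_0)(\ba^\circ(u_0^\circ)')$, evaluated at $x=0$. Define $\widetilde V$ by replacing the two symbols here with compensators for the exponent $2c+1$. Since $N\ge3$, we have $\rho_1(V-\widetilde V)\in L^1(C)$. The function $e^{2xz}V=F'F^\circ-F(F^\circ)'$ is a sum of elements of $H_-$ and products of two such elements, so Cauchy's formula applies to it. Insert $\chi_\varepsilon$ in the integral. The contribution of $\widetilde V$ is then zero, being the integral of a sum of products of two elements of $H_+$. Letting $\varepsilon\to0$ gives
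\[
e^{2xz}V(z)=\frac1{2\pi i}\int_C\frac{e^{2x\lambda}(V-\widetilde V)(\lambda)}{z-\lambda}\dd\lambda,\qquad z\in D_- .
\]
As $M\ge3$, we have $\log|\rho_1(\lambda)|\ge\frac12|\Re\lambda|^3-O(1)$ on $C$. So there is a constant $L>0$ such that $|V(z)|\lesssim\exp(L|x|^{3/2}-2x\Re z)$ for all real $x$, whenever $\operatorname{dist}(z,C)\ge1$. Choosing $x=\pm(\Re z/L)^2$ gives $|V(z)|\lesssim\exp(-|\Re z|^3/L^2)$. Each component of $D_-$ therefore contains a translated quadrant in which $V$ is bounded, and on whose bisector it decays faster than any Gaussian. By the Phragm\'en--Lindel\"of principle, $V=0$.

The vectors $(y(0),y'(0))$ for the two symbols are thus parallel. They never vanish, by \eqref{init} and Lemma \ref{kernel}. Their ratio $\theta=\Phi/\Phi^\circ$ is therefore real, analytic and zero-free in $D_-$, and $\theta=1+\theta_1/z+O(z^{-2})$ away from $C$. Moreover
\[
P(z,\zeta)=\theta(z)\theta(\zeta)P^\circ(z,\zeta),\qquad\Delta(\zeta)=\theta(\zeta)\theta(-\zeta)\Delta^\circ(\zeta).
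\]
Now let $g\in\Gam$ be arbitrary. By these formulas and Lemma \ref{bilinear}, both $\Phi_{g\ba}$ and $\theta\Phi_{g\ba^\circ}$ satisfy the bilinear identity for $\ba$. Lemma \ref{vanish} shows that they agree on a component of $D_-$. Hence $\kappa_1(g\ba)=\kappa_1(g\ba^\circ)+\theta_1$. Replacing $g$ by $e_xg$ and differentiating proves (iii).
\end{proof}

\subsection{The symbol attached to the WT functions}

\begin{proof}[Proof of Theorem \ref{spec}]
We show that $\ba=(1,m(z)/z)$ lies in $\Apos$ and represents $q$.

\emph{Step 1: $\ba\in\mathcal A_N$.} This step adapts the construction in \cite[Section 6.2]{KKZ}. Fix $c>0$, and regard the even function $\Theta=\rho_{c+1}\nu^{-4}$ as a function of $E=-z^2$. By (M.3) it is $\sigma_\pm$-integrable. The Herglotz representation shows that
\[
\widehat m_\pm=m_\pm(E)-\frac1{\Theta(E)}\int_\R\frac{\Theta(\lambda)}{\lambda-E}\,\sigma_\pm(\mathrm d\lambda)
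\]
is analytic in $z\in D_+$. By \eqref{wide}, $\rho_{c+1}(\widehat m_\pm-m_\pm)$ grows at most polynomially on $C$. Also $\widehat m_\pm$ grows at most polynomially in $\overline D_+$. Indeed, $|\widehat m_\pm|\lesssim|\nu|^4/|\Im z^2|$, and near the axes we can average the subharmonic function $\log|\widehat m_\pm|$ over discs whose radius is a small multiple of $|z|^{1-M}$.

For a cubic polynomial $p$, the entire function $\int_0^zp(s)e^{-s^{4M}}\dd s$ tends to a limit on each arm of $D_+$, with error $O(e^{-|z|^{2M}})$. The four limits can be prescribed by solving a Vandermonde system for $p$. Let $\eta_\pm$ be such a function with limit $1$ on the arm about $\R_\pm$ and $0$ on the others. By (M.2), there is a polynomial $A_0$ in $(z-z_0)^{-1}$ with $m/z-A_0=O(z^{-N})$ on $C$. Put
\[
\widetilde a_2=A_0+\eta_+\bigl(-\widehat m_+/z-A_0\bigr)+\eta_-\bigl(\widehat m_-/z-A_0\bigr).
\]
This is analytic in $D_+$, because $\eta_\pm(0)=0$. The estimates above show that $z^N\rho_c(m/z-\widetilde a_2)$ is bounded on the boundary of each arm. The maximum principle, applied to $\chi_\varepsilon\widetilde a_2$, shows that $\widetilde a_2$ is bounded in $D_+$.

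\emph{Step 2: $\ba\in\Ainv$.} The equation $\ba u=f$ is solved by
\[
u_o=z\,\frac{f(z)-f(-z)}{m(z)-m(-z)},\qquad u_e=f-\frac mz\,u_o .
\]
The denominator $\mp(m_++m_-)$ has no zeros off the axes and is asymptotic to $2z$. So $u\mapsto\ba u$ and its inverse are bounded on $L^2(C)$ and preserve $H_-$. Hence $T(\ba)$ is invertible on $H_+\cong L^2(C)/H_-$, and Lemma \ref{index} applies.

\emph{Step 3: $\ba\in\Apos$.} Here $\Phi=1$ and $\Psi=m$. In the half-plane $\pm\Re z>0$, the kernel $\pm P$ is the divided difference of the Herglotz function $m_\pm$ in the variable $E$, so \eqref{pos} holds. By Proposition \ref{invert}, the real number $\tau_{\ba}(r)$ is never zero. Normalize $r(0)=1$. Move the zeros and poles of $r$ within $D_-$, in conjugate pairs, to the points $s(\pm1\pm i)$ with $s$ large, and then let $s\to\infty$. During this deformation $|\nu|^{\deg r}\lesssim|r|\lesssim1$ uniformly on $C$, and $r\to1$ locally uniformly. By Lemma \ref{index}, $B(r)$ moves continuously in norm to $T(\ba)$ on $H_{N,c}$. The rank of $B(r)-T(\ba)=r^{-1}[\pp,r]\bb$ stays bounded. So $\tau_{\ba}(r)$ moves continuously to $1$, and it must be positive.

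\emph{Step 4: $\ba$ represents $q$.} Let $\widetilde q$ be the potential of $\ba$, with WT function $\widetilde m_+$ and Weyl solution $\psi$, normalized by $\psi(0)=1$. Let $S$ be the solution with $S(0)=0$ and $S'(0)=1$. By \eqref{init}, $y-\psi=(m_+-\widetilde m_+)S$. Fix $x>0$ and let $z\to\infty$ with $\arg z=\pi/4$. Then $y\sim e^{-xz}$, and the classical asymptotics are $\psi\sim e^{-xz}$ and $S\sim e^{xz}/2z$. Thus $m_+-\widetilde m_+=O(e^{-2\ell\Re z})$ on this ray for every $\ell$. The local Borg--Marchenko theorem \cite{GS} states that this bound along a nonreal ray in $E$ forces two real locally integrable potentials to agree a.e.\ on $[0,\ell]$. The negative half-line is treated in the same way.
\end{proof}

\section{Admissible potentials}

We prove Theorem \ref{pot}. We may assume $\alpha>0$, and we fix $\beta$ with $M-1<\beta<2/\alpha$. By (A),
\begin{equation}\label{small}
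\sup_{|x|\le s^\beta+1}|q(x)|=o(s^2)\qquad(s\to\infty).
\end{equation}

\subsection{Expansion of the WT functions}

Let $z\in D_-$ be large and in the first quadrant, and put $\ell=|z|^\beta$. On $[0,\ell+1]$ we have $p=\sqrt{z^2+q}=z(1+o(1))$. Define the usual WKB sum $\varrho=\sum_{j=0}^{k-1}\varrho_j$ by
\[
\varrho_0=-p,\qquad 2p\varrho_j=\varrho_{j-1}'+\sum_{0<i<j}\varrho_i\varrho_{j-i}.
\]
By (B) and \eqref{small}, $q^{(l)}=O(|z|^{2+2\gamma l})$. Induction gives $\varrho_j^{(l)}=O(|z|^{1-j(1-2\gamma)+2\gamma l})$ for $j+l\le k$. Hence $\varrho=-z(1+o(1))$, and $Y=\exp\int_0^x\varrho$ satisfies
\[
Y''=(z^2+q+W)Y,\qquad W=\varrho_{k-1}'+\sum_{\substack{i,j<k\\ i+j\ge k}}\varrho_i\varrho_j=O(|z|^{2-k(1-2\gamma)})=O(|z|^{-M-N}).
\]
We claim that $|Y|^2\lesssim e^{-x\Re z}$. If $\Re z\ge\Im z$, this follows from $\varrho=-z(1+o(1))$. Otherwise $W=o(\Im z^2)$ by \eqref{wide}. Then $J=-\Im(Y'\overline Y)=(1+o(1))\Im z\,|Y|^2$ satisfies $J'=-\Im(z^2+W)|Y|^2\le-(\Re z)J$, which proves the claim.

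Let $\psi$ be the Weyl solution with $\psi(0)=1$, so that $\|\psi\|^2=|\Im m_+|/\Im z^2$. Let $\vartheta$ be a translate of a fixed smooth function, equal to $1$ on $[0,\ell]$ and to $0$ beyond $\ell+1$. Green's formula gives
\[
m_+-\varrho(0)=\int_0^{\ell+1}\bigl(\vartheta WY+2\vartheta'Y'+\vartheta''Y\bigr)\psi\dd x .
\]
The terms containing $\vartheta'$ and $\vartheta''$ are smaller than any power of $1/|z|$, because $\ell\Re z\ge\delta|z|^{\beta-M+1}$. Since $\Im z$ is bounded below, the Cauchy--Schwarz inequality and \eqref{wide} yield
\[
|m_+-\varrho(0)|\lesssim|z|^{-M-N}(\Re z)^{-1}|m_+|^{1/2}\lesssim|z|^{-N-1}|m_+|^{1/2}.
\]
This gives first $m_+=O(z)$, and then $m(z)=-\varrho(0)+O(z^{-N})$.

For $\Re z<0$ we use the same sum $\varrho$, with $p\sim z$, on the negative half-line. Together with conjugation, this gives the same formula in all four quadrants. Finally, $-\varrho(0)=z+O(1/z)$ is a convergent Laurent series at infinity. This proves (M.2).

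\subsection{Decay of the spectral measures}

Let $S(x,\lambda)$ solve $L_qS=\lambda S$ with $S(0)=0$ and $S'(0)=1$. Let $s$ be large and $\ell=s^\beta$. If $\lambda\le-s^2$, then $q-\lambda\ge s^2/4$ on $[0,\ell]$ by \eqref{small}, so $S(x,\lambda)\ge(2/s)\sinh(sx/2)$ there. Parseval's identity for the indicator function of $[\ell-1,\ell]$ gives
\[
1=\int_\R\Bigl(\int_{\ell-1}^\ell S(x,\lambda)\dd x\Bigr)^2\sigma_+(\mathrm d\lambda)\gtrsim s^{-2}e^{s(s^\beta-1)}\,\sigma_+\bigl((-\infty,-s^2]\bigr).
\]
Since $1+\beta>M$, (M.3) follows for $\sigma_+$, and by reflection for $\sigma_-$. This completes the proof of Theorem \ref{pot}.\qed

\end{document}
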